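\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KPI}{\mathsf{KPI}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\Coll}[1]{#1\textsf{-Collection}}
\newcommand{\Sep}[1]{#1\textsf{-Separation}}
\newcommand{\Fnd}[1]{#1\textsf{-Foundation}}

\begin{document}
\title{The set-theoretic Kaufmann-Clote question without Powerset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 1$ and let $\M$ be a model of Kripke-Platek Set Theory with \textsf{Infinity} and $\Coll{\Pi_n}$. Suppose that $\M$ has a $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$ whose new ordinals form a nonempty class with no least element. McKenzie states that \textsf{Powerset} and $\VL$ together force $\Coll{\Pi_{n+1}}$ to hold in $\M$, and asks whether \textsf{Powerset} is needed. We prove that $\VL$ alone is enough, and for $n\geq 2$ so is \textsf{Powerset} alone, provided that $\Coll{\Pi_{n+1}}$ holds in $\M$ over finite sets. This proviso is automatic if $\M$ is $\omega$-standard or satisfies \textsf{Foundation}. It cannot be omitted even in the presence of both axioms, so McKenzie's statement needs this correction. We also show that \textsf{Powerset} alone is not enough when $n=1$, even for transitive models. As an application, the least level of $L$ satisfying \textsf{Infinity} and $\Coll{\Pi_n}$ is already a counterexample to the set-theoretic Kaufmann-Clote question.
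\end{abstract}

\section{Introduction}

The link between collection and end extensions goes back to Paris and Kirby \cite{pk78}: for $n\geq 1$, a countable model of $I\Delta_0$ has a proper $\Sigma_{n+1}$-elementary end extension exactly when it satisfies $B\Sigma_{n+1}$. Kaufmann \cite{kau81} obtains the corresponding result for set theory. Every countable model of $\KPI+\Coll{\Pi_n}$ has a proper $\Sigma_{n+1}$-elementary end extension, and under $\VL$ the existence of such an extension implies $\Coll{\Pi_n}$. Here $\KPI$ is Kripke-Platek Set Theory with \textsf{Infinity}, with foundation restricted to $\Pi_1$-formulae. Kaufmann asks whether, for $n=1$ and models of the form $L_\alpha$, the extension can be chosen to satisfy $\Coll{\Delta_0}$. Clote \cite{clo85} poses the arithmetic version of this question for all $n$, and Sun \cite{sun24} answers it positively.

McKenzie \cite{mck25b} gives a negative answer in set theory. His counterexample is the minimum model of $\mathsf{M}+\Coll{\Pi_n}$, where $\mathsf{M}$ is a weak set theory that includes \textsf{Powerset}. Following \cite{kau83}, call an end extension {\bf topless} if it has a new ordinal but no least new ordinal. McKenzie's counterexample is derived from the following statement \cite[Theorem 1.4]{mck25b}:
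\begin{itemize}
\item[($\ast$)] Every model of $\mathsf{M}+\Coll{\Pi_n}+\VL$ that has a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$ is a model of $\Coll{\Pi_{n+1}}$.
\end{itemize}
He asks whether \textsf{Powerset} can be dropped from ($\ast$), and whether the minimum model of $\KPI+\Coll{\Pi_n}$ has a proper $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$ \cite[Questions 6.1 and 6.2]{mck25b}. This paper settles both questions.

We say that a collection scheme holds {\bf over} a set $b$ if its instances with hypothesis $(\forall x\in b)\exists y\,\phi$ hold, for all values of the parameters. A {\bf $\Sigma_n$-resolution} is a $\Sigma_n$-definable hierarchy exhausting the universe (Definition \ref{Df:Resolution}).

\begin{theorem}[Main Theorem]\label{Th:Main}
Let $n\geq 1$ and let $\M$ be a model of $\KPI+\Coll{\Pi_n}$ with a $\Sigma_n$-resolution. Such a resolution exists if $\M\models\VL$, and also if $n\geq 2$ and $\M\models\mathsf{Powerset}$. Let $\N$ be a topless $\Sigma_{n+1}$-elementary end extension of $\M$.
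\begin{itemize}
\item[(I)] Suppose that $\Coll{\Pi_{n-1}}$ holds in $\N$ over every set in $M$. Then $\M\models\Coll{\Pi_{n+1}}$ if and only if $\Coll{\Pi_{n+1}}$ holds in $\M$ over its finite sets.
\item[(II)] If $\M$ is $\omega$-standard and $\Coll{\Pi_{n-1}}$ holds in $\N$ over $\omega$, then $\M\models\Coll{\Pi_{n+1}}$.
\end{itemize}
\end{theorem}

The condition on finite sets in (I) follows from $\Sigma_{n+2}$-induction on $\omega$. So \textsf{Powerset} can be dropped from ($\ast$) for all $\omega$-standard models, and for all models of Kripke-Platek Set Theory in the sense of Barwise \cite{bar75}, which includes full \textsf{Foundation}. Theorem \ref{Th:Main} also removes $\VL$ when $n\geq 2$, and asks for less collection in $\N$.

The condition on finite sets is absent from ($\ast$), but it is needed there too. As stated, ($\ast$) is false for every $n$.

\begin{theorem}\label{Th:Sharp}
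\begin{itemize}
\item[(I)] For each $n\geq 1$, some countable model of $\mathsf{M}+\Coll{\Pi_n}+\VL$ has a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$, but does not satisfy $\Coll{\Pi_{n+1}}$.
\item[(II)] For $n=1$, this is true of every countable model of $\mathsf{M}+\Coll{\Pi_1}+\VL$ in which $\Sigma_2$-induction on $\omega$ fails.
\item[(III)] Some countable transitive model of $\mathsf{M}+\mathsf{AC}+\Coll{\Pi_1}$ has a topless $\Sigma_2$-elementary end extension satisfying $\Coll{\Delta_0}$, but does not satisfy $\Coll{\Pi_2}$.
\end{itemize}
\end{theorem}

The faulty step in \cite{mck25b} is identified in Remark \ref{Rm:Gap}. McKenzie's conclusion about minimum models is correct, and is recovered in Corollary \ref{Th:Minimum}. Part (II) is a set-theoretic counterpart of Sun's theorem. Part (III) shows that the restriction to $n\geq 2$ is needed when $\VL$ is removed.

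The Main Theorem is proved in section \ref{Sec:Main} and applied to countable models in section \ref{Sec:Countable}. Parts (I) and (II) of Theorem \ref{Th:Sharp} are proved in section \ref{Sec:Nests}, and part (III) in section \ref{Sec:Forcing}.

\section{Background}

Our notation follows \cite{mck25b}. The theory $\mathsf{M}^-$ consists of \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, \textsf{Infinity}, transitive containment, \textsf{Set-Foundation} and $\Sep{\Delta_0}$. All of these are $\Pi_2$. We put $\mathsf{M}=\mathsf{M}^-+\mathsf{Powerset}$ and $\KPI=\mathsf{M}^-+\Coll{\Delta_0}+\Fnd{\Pi_1}$. The metatheory is $\mathsf{ZFC}$, and $n$ is a fixed metatheoretic integer. Formulae may have parameters. Inside a model, ``finite'' means in bijection with an element of the model's $\omega$.

We write $\M\prec_k\N$ for $\Sigma_k$-elementarity, and $\M\prec_{e,k}\N$ if $\N$ is also an end extension. Elements of $M$ are {\bf old} and elements of $N\setminus M$ are {\bf new}. We identify an element of a model with the set of its members where this causes no confusion.

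The following standard facts will be used freely.
\begin{itemize}
\item Over $\mathsf{M}^-$, $\Coll{\Pi_k}$ is equivalent to $\Coll{\Sigma_{k+1}}$. It implies $\Sep{\Delta_{k+1}}$ and the closure of $\Sigma_{k+1}$ and $\Pi_{k+1}$ under bounded quantification \cite{flw16}. The equivalence is proved by pairing witnesses, so it also holds over each fixed set.
\item $\mathsf{M}^-+\Coll{\Pi_k}$ has a $\Pi_{k+3}$ axiomatisation \cite[Lemma 3.1]{mck25b}.
\item For $k\geq1$ there is a $\Sigma_k$-formula $\mathsf{Sat}_{\Sigma_k}$ that expresses $\Sigma_k$-truth in every model of $\KPI$. The assertion $L_\gamma\prec_k\mathbb{V}$ is $\Pi_k$.
\item If $\mathcal{A}\subseteq\mathcal{B}\prec_{k-1}\mathcal{C}$ and $\mathcal{A}\prec_k\mathcal{C}$, then $\mathcal{A}\prec_k\mathcal{B}$.
\end{itemize}
Collection for $\Pi_{n+1}$-formulae over finite sets follows from $\Sigma_{n+2}$-induction on $\omega$, because the existence of a sequence of witnesses for the first $j$ elements of a finite set is $\Sigma_{n+2}$.

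The next definition is a variant of Kaufmann's notion of resolvability.

\begin{definition}\label{Df:Resolution}
A {\bf $\Sigma_n$-resolution} of $\M$ is a function $\alpha\mapsto R_\alpha$ on the ordinals of $\M$, with $\Sigma_n$-definable graph, such that each $R_\alpha$ is transitive, $R_\alpha\subseteq R_\beta$ whenever $\alpha\leq\beta$, and every set belongs to some $R_\alpha$.
\end{definition}

\begin{lemma}\label{Th:Resolutions}
In models of $\KPI+\VL$, $\alpha\mapsto L_\alpha$ is a $\Sigma_1$-resolution. In models of $\mathsf{M}+\Coll{\Pi_2}$, $\alpha\mapsto V_\alpha$ is a $\Sigma_2$-resolution.
\end{lemma}

\begin{proof}
The first claim is standard. For the second, ``$f=\langle V_\beta\mid\beta\leq\alpha\rangle$'' is $\Pi_1$. If there were no such $f$ for some $\alpha$, then $\Sep{\Sigma_2}$ would give a least such $\alpha$. Collecting the shorter sequences and applying \textsf{Powerset} gives a contradiction. Every set has a rank in $\KPI$, and so lies in some $V_\alpha$.
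\end{proof}

We also record the usual reflection argument.

\begin{lemma}\label{Th:Reflection}
Let $k\geq1$ and let $M$ be a transitive model of $\KPI+\Coll{\Pi_k}$ with a $\Sigma_k$-resolution that is continuous at limits. Then $R_\theta\prec_k M$ for arbitrarily large $\theta\in M$.
\end{lemma}

\begin{proof}
By $\Sep{\Sigma_k}$ and $\Coll{\Sigma_k}$, for each $\beta$ there is a least $h(\beta)>\beta$ such that every true $\Sigma_k$-sentence with parameters in $R_\beta$ has witnesses in $R_{h(\beta)}$. The function $h$ is $\Sigma_{k+1}$, so $\theta=\sup_{i\in\omega}h^i(\beta)$ lies in $M$. Now apply the Tarski-Vaught test.
\end{proof}

\section{Reducing collection to finite sets}\label{Sec:Main}

In this section we prove Theorem \ref{Th:Main}. Let $\M$, $\N$ and the resolution $R$ be as in its statement. Every $\Pi_{n+1}$-sentence true in $\M$ {\bf transfers} to $\N$. So $\N$ satisfies $\mathsf{M}^-$, has Cartesian products and has the same $\omega$ as $\M$. The following $\Pi_2$ theorems of $\KPI$ also hold in $\N$.
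\begin{itemize}
\item[(A)] A set of ordinals that is the domain of a strictly decreasing ordinal-valued function is finite.
\item[(B)] If $P$ is finite and $r\subseteq P^2\times a$, then there is a finite $F\subseteq a$ such that $r\cap(P^2\times F)$ has the same domain as $r$.
\end{itemize}
We use no foundation in $\N$ beyond \textsf{Set-Foundation}.

Fix a $\Pi_{n+1}$-formula $\pi(x,y)$ and $a\in M$ with $\M\models(\forall x\in a)\exists y\,\pi(x,y)$. Write $\pi$ as $\forall z\exists w\,\phi(x,y,z,w)$, where $\phi$ is $\Pi_{n-1}$. Call an old set $b\subseteq a$ {\bf bounded} if
\[
\M\models\exists\gamma(\forall x\in b)(\exists y\in R_\gamma)\,\pi(x,y).
\]
Our aim is to show that $a$ is bounded.

In $\M$, define for each ordinal $t$
\[
W_t=\{\langle x,y,z\rangle\in R_t^3\mid(\exists w\in R_t)\,\phi(x,y,z,w)\},\qquad
D_t=\langle\langle R_s,W_s\rangle\mid s\leq t\rangle.
\]
The function $t\mapsto D_t$ is total and $\Sigma_n$ in $\M$. Fix a $\Sigma_n$-formula defining it, and use this formula to interpret $D_t$, $R_t$ and $W_t$ in $\N$. By transfer, it defines a total function in $\N$ that extends the one in $\M$, the sequences $D_t$ cohere, and $R_t$ and $W_t$ increase with $t$. A condition that is $\Delta_0$ in $D_t$ is $\Sigma_n$ as a condition on $t$, and for fixed $t$ it can be used for separation in $\N$. Note that $M\subseteq R_\beta$ for every new $\beta$.

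Fix a new ordinal $\delta$. From now on $s$ and $t$ range over the ordinals of $\N$ that are at least $\delta$. For $\beta,\gamma\leq\delta$, let $B_\beta(x,\gamma,t)$ be the following condition in $\N$:
\[
(\exists y\in R_\gamma)(\forall z\in R_\beta)\ \langle x,y,z\rangle\in W_t.
\]
It is preserved when $\gamma$ or $t$ increases.

\begin{lemma}\label{Th:Approximation}
Let $\beta\leq\delta$ be new.
\begin{itemize}
\item[(I)] If $x\in a$ and $\gamma$ is old, then $\M\models(\exists y\in R_\gamma)\pi(x,y)$ if and only if $B_\beta(x,\gamma,t)$ holds for some $t$.
\item[(II)] Suppose there is a $t$ such that, for every new $\gamma\leq\beta$, $B_\beta(x,\gamma,t)$ holds for all $x\in a$. Then $a$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(I) Suppose that $y\in R_\gamma$ and $\M\models\pi(x,y)$. By $\Coll{\Sigma_n}$, $\M$ satisfies the $\Pi_{n+1}$-sentence saying that for every $\xi$ there is an $\eta\geq\xi$ with $\langle x,y,z\rangle\in W_\eta$ for all $z\in R_\xi$. Transfer this sentence and take $\xi=\delta$.

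Conversely, let $y$ witness $B_\beta(x,\gamma,t)$. Then $y$ is old. For each old $z$, the $\Sigma_n$-sentence $\exists\eta(\langle x,y,z\rangle\in W_\eta)$ holds in $\N$, and hence in $\M$. So $\M\models\pi(x,y)$.

(II) The class $\{\gamma\leq\beta\mid(\forall x\in a)B_\beta(x,\gamma,t)\}$ is a set in $\N$. Its least element is old, because $\N$ is topless. Now apply (I).
\end{proof}

We next locate the first level at which a witness appears later than stage $\delta$. In $\N$, let $\sigma(t)$ be the least $\gamma\leq\delta$ such that
\[
\gamma=\delta\quad\text{or}\quad(W_t\setminus W_\delta)\cap R_\gamma^3\neq\emptyset.
\]
The function $\sigma$ is nonincreasing, and its restriction to $[\delta,t]$ is a set that is $\Delta_0$-definable from $D_t$. Call $t$ a {\bf drop} if $\sigma(t)<\sigma(s)$ for all $s\in[\delta,t)$. Every value of $\sigma$ is attained at a drop. By (A), the set $P_t$ of drops that are at most $t$ is finite in $\N$.

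The first part of the next proof is the argument of Simpson \cite[Remark 2]{kau81}, which was refined by Enayat and McKenzie (see \cite[Theorem 3.1]{mck25a}).

\begin{lemma}\label{Th:Drops}
Every value of $\sigma$ is new. If $a$ is not bounded, then for every new $\beta$ there is a $t$ with $\sigma(t)\leq\beta$, and the drops are cofinal in the ordinals of $\N$.
\end{lemma}

\begin{proof}
If an old triple lies in some $W_t$, then by $\Sigma_n$-elementarity it lies in $W_\eta$ for an old $\eta$, and so in $W_\delta$. Hence $\sigma(t)$ is new.

Suppose that $\beta$ is new and $\beta<\sigma(t)$ for all $t$. Then $W_t\cap R_\beta^3=W_\delta\cap R_\beta^3$ for all $t$. Let $x\in a$ and let $\gamma\leq\beta$ be new. By Lemma \ref{Th:Approximation}(I), $B_\beta(x,\gamma,t)$ holds for some $t$. The triples involved lie in $R_\beta^3$, so $B_\beta(x,\gamma,\delta)$ holds. By Lemma \ref{Th:Approximation}(II), $a$ is bounded.

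So, if $a$ is not bounded, there is no such $\beta$. Given $s$, there is a new ordinal below $\sigma(s)$, and therefore a $t$ with $\sigma(t)<\sigma(s)$. The least such $t$ is a drop above $s$.
\end{proof}

\begin{theorem}\label{Th:Standard}
If $\M$ is $\omega$-standard and $\Coll{\Pi_{n-1}}$ holds in $\N$ over $\omega$, then $a$ is bounded.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{Th:Drops} and induction in the metatheory, for every $k\in\omega$ there is a $t$ such that $k$ injects into $P_t$. This condition is $\Sigma_n$. By collection over $\omega$, a single $t$ works for all $k$. But $P_t$ is finite.
\end{proof}

When $\omega$ is nonstandard, the drops can be cofinal. We then collect over the finite subsets of $a$, much as in the coding lemma of Chong and Mourad \cite{cm90}.

\begin{theorem}\label{Th:Finite}
Suppose that $\Coll{\Pi_{n-1}}$ holds in $\N$ over every old set. If $a$ is not bounded, then some $F\subseteq a$ that is finite in $\M$ is not bounded.
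\end{theorem}

\begin{proof}
Let $E\in M$ be the set of finite subsets of $a$, which exists by $\KPI$. By $\Pi_1$-elementarity, $E$ is also the set of finite subsets of $a$ in $\N$.

Work in $\N$. Call $F\in E$ a {\bf basis at $t$} if, for all $s,s'\in P_t$,
\[
(\forall x\in F)B_\delta(x,\sigma(s'),s)\ \Rightarrow\ (\forall x\in a)B_\delta(x,\sigma(s'),s).
\]
This condition is $\Delta_0$ in $D_t$, and a basis at $t$ is a basis at every smaller stage. There is a basis at each $t$: by (B), we can choose one counterexample $x$ for each of the finitely many pairs $s,s'$ for which the right-hand side fails.

Some $F\in E$ is a basis at every $t$. Otherwise each $F\in E$ would fail to be a basis at some stage, and collection over $E$ would give a single $t$ at which there is no basis. Fix such an $F$.

Return to the metatheory, and suppose that $F$ is bounded, with old bound $\gamma_0$. By Lemma \ref{Th:Approximation}(I), collection over $F$ and the cofinality of the drops, there is a drop $s$ such that $B_\delta(x,\gamma_0,s)$ holds for all $x\in F$. Let $\gamma\leq\delta$ be new. By Lemma \ref{Th:Drops}, there is a drop $s'$ with $\gamma_0<\sigma(s')\leq\gamma$. Since $F$ is a basis at $\max(s,s')$, we get $B_\delta(x,\sigma(s'),s)$, and hence $B_\delta(x,\gamma,s)$, for all $x\in a$. The stage $s$ does not depend on $\gamma$. So $a$ is bounded by Lemma \ref{Th:Approximation}(II), a contradiction.
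\end{proof}

Since $\pi$ and $a$ were arbitrary, Theorem \ref{Th:Main} follows from Lemma \ref{Th:Resolutions} and Theorems \ref{Th:Standard} and \ref{Th:Finite}.

\section{Countable models and minimum models}\label{Sec:Countable}

To obtain a converse to the Main Theorem, we add one requirement to Kaufmann's construction \cite{kau81}.

\begin{lemma}\label{Th:Topless}
For $k\geq 1$, every countable model $\M$ of $\KPI+\Coll{\Pi_k}$ has a countable topless $\Sigma_{k+1}$-elementary end extension.
\end{lemma}

\begin{proof}
Fix countably many variables. A {\bf condition} is a pair $\langle\psi,X\rangle$, where $\psi$ is a $\Sigma_k$-formula and $X$ is a nonempty finite set of variables, with the following property: for every ordinal $\alpha$ of $\M$, some assignment in $\M$ satisfies $\psi$ and gives each variable in $X$ an ordinal value above $\alpha$. Conditions are extended by adding conjuncts to $\psi$ and variables to $X$. Every condition can be extended in each of the following ways.
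\begin{itemize}
\item[(a)] Given variables $\vec{u}$ and a $\Sigma_k$-formula $\theta$ with $\M\models\forall\vec{u}\exists\vec{y}\,\theta(\vec{u},\vec{y})$, add $\theta(\vec{u},\vec{y})$ for fresh variables $\vec{y}$.
\item[(b)] Given a variable $x$ and $a\in M$, add either $x\notin a$ or $x=b$ for some $b\in a$. Indeed, suppose that no $x=b$ can be added. The statement that $\alpha$ witnesses the failure for $b$ is $\Pi_k$. By $\Coll{\Pi_k}$, one $\alpha$ works for all $b\in a$, so $x\notin a$ can be added.
\item[(c)] Given a variable $x$, either add ``$x$ is not an ordinal above $\alpha$'' for some $\alpha$, or add $y\in x$ for a fresh $y$ and put $x$ and $y$ into $X$. The first is possible if $\langle\psi,X\cup\{x\}\rangle$ is not a condition, and the second is possible if it is.
\end{itemize}
Take a sequence of conditions that meets all of these countably many requirements. In an elementary extension $\M'$ of $\M$, there is an assignment that satisfies every $\psi$ in the sequence and places every variable of every $X$ above the ordinals of $\M$. Let $N$ be its range.

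By (a) and the Tarski-Vaught test, $\M\subseteq\N\prec_{k-1}\M'$. By (a) again, every $\Pi_{k+1}$-sentence true in $\M$ holds in $\N$, so $\M\prec_{k+1}\N$. By (b), $\N$ is an end extension, and by (c), it is topless.
\end{proof}

This yields the following form of the characterisation in \cite[Theorem 5.9]{mck25b}.

\begin{theorem}
Let $n\geq1$. Let $\M$ be a countable model of $\KPI+\Coll{\Pi_n}$ that has a $\Sigma_n$-resolution and satisfies $\Coll{\Pi_{n+1}}$ over finite sets. The following are equivalent:
\begin{itemize}
\item[(I)] $\M\models\Coll{\Pi_{n+1}}$;
\item[(II)] $\M$ has a topless $\Sigma_{n+2}$-elementary end extension;
\item[(III)] $\M$ has a topless $\Sigma_{n+1}$-elementary end extension that satisfies $\Coll{\Pi_{n-1}}$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{Th:Topless} gives (I)$\Rightarrow$(II). The $\Pi_{n+2}$ axiomatisation of $\mathsf{M}^-+\Coll{\Pi_{n-1}}$ gives (II)$\Rightarrow$(III). Theorem \ref{Th:Main} gives (III)$\Rightarrow$(I).
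\end{proof}

For both theories in the next result, $L_\alpha$ is the minimum model \cite{gos80}. The first case answers \cite[Question 6.2]{mck25b}. The second strengthens McKenzie's counterexample.

\begin{corollary}\label{Th:Minimum}
Let $n\geq 1$, and let $T$ be either $\KPI+\Coll{\Pi_n}$ or $\mathsf{M}+\Coll{\Pi_n}$. Let $\alpha$ be least with $L_\alpha\models T$. Then $\Coll{\Pi_{n-1}}$ fails over $\omega$ in every proper $\Sigma_{n+1}$-elementary end extension of $L_\alpha$.
\end{corollary}

\begin{proof}
Suppose that $\N$ is a counterexample. By transfer, every element of $N$ lies in some $L_\gamma^{\N}$, so $\N$ has a new ordinal. Also by transfer, the $L$-hierarchy of $\N$ is continuous, and every set structure in $\N$ has a satisfaction relation.

If $\gamma$ were the least new ordinal, then $L_\gamma^{\N}$ would be $L_\alpha$. As $\N$ is $\omega$-standard, it would satisfy the $\Sigma_1$-sentence $\exists\gamma(L_\gamma\models T)$. So would $L_\alpha$, contradicting the minimality of $\alpha$. Thus $\N$ is topless, and $L_\alpha\models\Coll{\Pi_{n+1}}$ by Theorem \ref{Th:Main}(II).

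By Lemma \ref{Th:Reflection}, there is a $\beta$ with $\omega<\beta<\alpha$ and $L_\beta\prec_{n+1}L_\alpha$. The existence of a collecting set for a $\Pi_n$-formula is $\Sigma_{n+1}$ in $L_\alpha$, as is the existence of the powerset of a given set. Hence $L_\beta\models T$, which again contradicts minimality.
\end{proof}

Together with Lemma \ref{Th:Topless}, this shows that the collection hypothesis on $\N$ in Theorem \ref{Th:Main}(II) cannot be removed.

\section{End extensions of $\omega$-nonstandard models}\label{Sec:Nests}

We now show that the condition on finite sets in the Main Theorem is needed. The construction uses nested intervals of ordinals, modelled on Welch's $\Sigma_2$-nestings \cite{wel15}. Fix $n\geq 1$.

\begin{definition}
A {\bf nest of depth $m$ over $\gamma_0$} is a sequence of ordinals
\[
\gamma_0<\gamma_1<\dots<\gamma_m<\tau_m<\dots<\tau_1
\]
such that, for $1\leq j\leq m$:
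\begin{itemize}
\item $L_{\gamma_j}$ and $L_{\tau_j}$ satisfy $\KPI$, and $L_{\gamma_j}\prec_n L_{\tau_j}$;
\item every $\Sigma_{n+1}$-sentence with parameters in $L_{\gamma_{j-1}}$ that holds in $L_{\tau_j}$ holds in $L_{\gamma_j}$;
\item if $j<m$, then $L_{\tau_{j+1}}\prec_{n-1}L_{\tau_j}$.
\end{itemize}
The nest is {\bf strong} if all of these $L_{\gamma_j}$ and $L_{\tau_j}$ also satisfy \textsf{Powerset}.
\end{definition}

Both notions are $\Delta_1$ in $\KPI$. A {\bf cut} of a model is a proper nonempty initial segment of its $\omega$ that is closed under successor.

\begin{lemma}\label{Th:Nest}
Let $\K\models\KPI+\mathsf{Separation}$ contain a nest of depth $c$, and let $J$ be a cut of $\K$ with $c\notin J$. Put
\[
M=\bigcup_{j\in J}L_{\gamma_j}^{\K},\qquad N=\bigcup_{j\leq c,\ j\notin J}L_{\tau_j}^{\K}.
\]
Then $\M\models\KPI+\Coll{\Pi_n}+\VL$, and $L_{\gamma_j}\prec_n\M$ for all positive $j\in J$. Moreover, $\N$ is a topless $\Sigma_{n+1}$-elementary end extension of $\M$ that satisfies $\Coll{\Pi_{n-1}}$.
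\end{lemma}

\begin{proof}
Indices range over $[1,c]$. We use overspill and underspill across $J$ for properties that are definable in $\K$.

Since $L_{\gamma_j}\subseteq L_{\tau_{j+1}}\prec_{n-1}L_{\tau_j}$, we have $L_{\gamma_j}\prec_nL_{\tau_{j+1}}$, and therefore $L_{\gamma_j}\prec_nL_{\gamma_{j+1}}$. So the $L_{\gamma_j}$ form a $\Sigma_n$-elementary chain and the $L_{\tau_j}$ form a $\Sigma_{n-1}$-elementary chain. For $j\in J$ and $i\notin J$, it follows that
\[
L_{\gamma_j}\prec_n\M\prec_nL_{\gamma_i},\qquad L_{\tau_i}\prec_{n-1}\N\prec_{n-1}L_{\tau_j},\qquad L_{\gamma_j}\prec_n\N.
\]
Hence $\M\prec_{e,n}\N$. The ordinal $\gamma_c$ is new. By overspill, every new ordinal exceeds some $\gamma_i$ with $i\notin J$, so $\N$ is topless.

Suppose that $\N\models\psi(u)$, where $\psi$ is $\Pi_n$ with parameters in $L_{\gamma_k}$ for some $k\in J$. Choose $i\notin J$ with $u\in L_{\tau_i}$. Then $L_{\tau_j}\models\psi(u)$ for all $j\leq i$ outside $J$. By underspill, this also holds for some $j\in J$ above $k$. So $\exists u\,\psi(u)$ holds in $L_{\gamma_j}$, and hence in $\M$. This shows that $\M\prec_{n+1}\N$.

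Suppose that $\N\models(\forall x\in a)\exists y\,\phi$, where $\phi$ is $\Pi_{n-1}$. This sentence holds in $L_{\tau_j}$ for all $j\in J$. By overspill, it holds in $L_{\tau_i}$ for some $i\notin J$ such that $L_{\tau_i}$ contains the parameters. Then $L_{\tau_i}\in N$ is a collecting set.

Finally, $\M$ clearly satisfies $\mathsf{M}^-+\VL$. Suppose that $\M\models(\forall x\in a)\exists y\,\psi$, where $\psi$ is $\Pi_n$. This sentence holds in $L_{\gamma_i}$ for all $i\notin J$. By underspill, it holds in $L_{\gamma_j}$ for some $j\in J$ such that $L_{\gamma_j}$ contains the parameters. Then $L_{\gamma_j}\in M$ is a collecting set. So $\M\models\Coll{\Pi_n}$, which implies the remaining axioms of $\KPI$.
\end{proof}

Since $\Coll{\Pi_{n+1}}$ implies $\Sep{\Sigma_{n+1}}$, the next result gives Theorem \ref{Th:Sharp}(I).

\begin{theorem}\label{Th:Counterexample}
There is a countable model of $\mathsf{M}+\Coll{\Pi_n}+\VL$ that has a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$, and in which $\Sep{\Sigma_{n+1}}$ fails.
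\end{theorem}

\begin{proof}
Any $2m$ ordinals $\xi$ with $L_\xi\prec_{n+2}L$ form a strong nest of depth $m$ over $0$. Let $\theta$ be a regular cardinal above infinitely many such ordinals. Let $\K\equiv L_\theta$ be countable, with a nonstandard natural number $c$. In $\K$, choose a strong nest of depth $c$ over $0$ whose top element $\tau_1$ is as small as possible.

Apply Lemma \ref{Th:Nest} with $J$ the standard cut, and let $C=\{\gamma_j\mid 1\leq j\in J\}$. For $\gamma\in C$, the level $L_\gamma$ satisfies \textsf{Powerset} and $L_\gamma\prec_n\M$. So $\M\models\mathsf{M}$. Applying elementarity to the formula $\mathsf{Sat}_{\Sigma_n}$, we see that $\M\models L_\gamma\prec_n\mathbb{V}$. All ordinals of $\M$ are below $\tau_1$, so by minimality $\M$ contains no strong nest of depth $c$ over $0$.

Suppose that $\M\models\Sep{\Sigma_{n+1}}$. Let $\Phi(m)$ say that over every ordinal there is a strong nest of depth $m$ whose top element $\tau$ satisfies $L_\tau\prec_{n-1}\mathbb{V}$. The last clause is omitted if $m=0$ or $n=1$. This formula is $\Pi_{n+1}$, so $\M$ satisfies induction for it. It holds trivially for $m=0$.

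Assume $\Phi(m)$, and let $\alpha$ be an ordinal of $\M$. By $\Sep{\Sigma_{n+1}}$ and $\Coll{\Pi_n}$, one set contains witnesses for all true $\Sigma_{n+1}$-sentences with parameters in $L_\alpha$. So there is a $\gamma\in C$ above $\alpha$ such that all of these sentences hold in $L_\gamma$. Take a nest over $\gamma$ as given by $\Phi(m)$, and take $\tau\in C$ above this nest. Then $L_\gamma\prec_nL_\tau$. Every $\Sigma_{n+1}$-sentence that holds in $L_\tau$ is true, and so holds in $L_\gamma$ if its parameters are in $L_\alpha$. Thus adding $\alpha$ at the bottom and $\tau$ at the top gives a nest as required by $\Phi(m+1)$.

Hence $\M\models\Phi(c)$, a contradiction.
\end{proof}

\begin{remark}\label{Rm:Gap}
\normalfont
The extension $\N$ in Theorem \ref{Th:Counterexample} cannot satisfy $\Fnd{\Sigma_n}$. To see this, use the notation of section \ref{Sec:Main}. By collection over $a$, the $\Sigma_n$-class $\{\gamma\leq\delta\mid\exists t(\forall x\in a)B_\delta(x,\gamma,t)\}$ contains every new $\gamma\leq\delta$. A least element would be old, and would show that $a$ is bounded.

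Since $\M$ satisfies $\Fnd{\Sigma_n\cup\Pi_n}$, this scheme has no $\Pi_{n+1}$ axiomatisation over $\mathsf{M}^-+\Coll{\Pi_{n-1}}$. The proof of ($\ast$) relies on the contrary assertion, \cite[Lemma 3.3]{mck25b}. The argument given for that lemma moves a bounded existential quantifier inside a $\Pi_{n+1}$ prefix, a step that uses $\Coll{\Pi_n}$. Theorem \ref{Th:Counterexample} also contradicts \cite[Theorem 5.1]{mck25b}. The results that we quote from \cite{mck25b} in our proofs do not depend on that lemma.
\end{remark}

For $n=1$, nests can be built from cardinals. This gives Theorem \ref{Th:Sharp}(II), since $\Coll{\Pi_2}$ implies $\Sigma_2$-induction on $\omega$.

\begin{theorem}\label{Th:Positive}
Let $\M$ be a countable model of $\mathsf{M}+\Coll{\Pi_1}+\VL$ in which $\Sigma_2$-induction on $\omega$ fails. Then $\M$ has a topless $\Sigma_2$-elementary end extension that satisfies $\Coll{\Delta_0}$.
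\end{theorem}

\begin{proof}
In $\M$ there are arbitrarily large cardinals, and for every uncountable cardinal $\kappa$ we have $L_\kappa\prec_1\mathbb{V}$ and $L_\kappa\models\KPI+\mathsf{Separation}+\VL$ \cite[Lemmas 4.4 and 4.5]{mck25b}.

Since $\Sigma_2$ is closed under bounded quantification in $\M$, some $\Sigma_2$-formula $\chi(j)$ defines a cut. Let $\kappa_0$ be an infinite cardinal such that $L_{\kappa_0}$ contains the parameters of $\chi$. Recursively, let $\kappa_j$ be the least successor cardinal above $\kappa_{j-1}$ with $L_{\kappa_j}\models\chi(j)$. Let $J$ be the set of $j$ for which $\langle\kappa_i\mid i\leq j\rangle$ exists in $\M$. Then $J$ is a cut contained in the one defined by $\chi$. The $\kappa_j$ with $j\in J$ are cofinal in $\M$. Otherwise the recursion could be carried out in a single level $L_\lambda$, and $J$ would be a set in $\M$.

Take a countable proper $\Sigma_2$-elementary end extension of $\M$. By transfer, it has a new level $L_\theta$ that satisfies $\KPI+\mathsf{Separation}+\VL$. Call this structure $\K$. Then $\M\prec_{e,1}\K$, so the same recursion in $\K$ gives the same $\kappa_j$ for $j\in J$. By overspill, it continues up to some $c\notin J$.

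Work in $\K$. Write $\mathfrak{A}(\xi_1,\dots,\xi_c)$ for the structure $\langle L_{\xi_c},\in,L_{\xi_1},\dots,L_{\xi_{c-1}}\rangle$. We show by downward induction on $i\in[1,c]$ that there are ordinals
\[
\kappa_{i-1}<\gamma_i<\dots<\gamma_c<\tau_c<\dots<\tau_i=\kappa_i
\]
such that $L_{\gamma_j}\prec L_{\tau_j}\models\KPI$ for all $j\geq i$, and
\[
\mathfrak{A}(\kappa_1,\dots,\kappa_{i-1},\gamma_i,\dots,\gamma_c)\equiv\mathfrak{A}(\kappa_1,\dots,\kappa_c).
\]
Suppose that we have such ordinals for $i+1$; if $i=c$, there are none. As $\kappa_i$ is regular and uncountable, there is an $H\prec L_{\kappa_c+\omega}$ that contains these ordinals and all the $\kappa_j$, with $|H|<\kappa_i$ and $H\cap\kappa_i\in\kappa_i$. By condensation, $H$ collapses to a level of $L$ below $\kappa_i$. Put $\gamma_i=H\cap\kappa_i$ and $\tau_i=\kappa_i$. For $j>i$, replace $\gamma_j$ and $\tau_j$ by their images under the collapse. We have $L_{\gamma_i}=H\cap L_{\kappa_i}\prec L_{\kappa_i}$. The collapse fixes $\kappa_j$ for $j<i$ and sends $\kappa_i$ to $\gamma_i$, so the other requirements are preserved by elementarity.

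Taking $i=1$ gives a nest of depth $c$ over $0$ with $\mathfrak{A}(\vec{\gamma})\equiv\mathfrak{A}(\vec{\kappa})$. The language of these structures is finite and relational in $\K$. So, in $\K$, the second player wins the Ehrenfeucht-Fra\"{\i}ss\'{e} game of length $c$ between them.

Return to the metatheory. Since $c$ is nonstandard and both structures are countable, this strategy yields an isomorphism by back-and-forth. It maps $L_{\gamma_j}$ onto $L_{\kappa_j}$ for every $j\in[1,c]$. Therefore $\M\cong\bigcup_{j\in J}L_{\gamma_j}$, and Lemma \ref{Th:Nest} supplies the extension.
\end{proof}

\section{$\Sigma_2$-elementary end extensions without $\VL$}\label{Sec:Forcing}

Here we prove Theorem \ref{Th:Sharp}(III). The decreasing levels $L_{\tau_j}$ of a nest are replaced by a decreasing transfinite sequence of generic extensions. We need the following folklore lemma.

\begin{lemma}\label{Th:Regressive}
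Suppose that every uncountable limit cardinal is singular. Then for each such cardinal $\delta$ there is an injection $g_\delta$, defined on the uncountable limit cardinals $\xi\leq\delta$, with $g_\delta(\xi)<\xi$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, coding pairs of ordinals by G\"{o}del's pairing function. The case $\delta=\aleph_\omega$ is trivial. If there is a largest uncountable limit cardinal $\delta'<\delta$, put $g_\delta(\delta)=0$ and $g_\delta(\xi)=g_{\delta'}(\xi)+1$ for $\xi\leq\delta'$.

Otherwise, take a continuous increasing sequence $\langle\delta_i\mid i\leq\kappa\rangle$ of limit cardinals with $\kappa=\mathrm{cf}(\delta)<\delta_0$ and $\delta_\kappa=\delta$. Given $\xi$, let $i$ be least with $\xi\leq\delta_i$. Put $g_\delta(\xi)=\langle i,0\rangle$ if $\xi=\delta_i$. If $\xi<\delta_i$, then $i<\kappa$, and we put $g_\delta(\xi)=\langle i,g_{\delta_i}(\xi)+1\rangle$. This function is injective. Either $i=0$ or $i\leq\kappa<\xi$, so $g_\delta(\xi)<\xi$.
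\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Sharp}(III)]
Let $T$ be a finite fragment of $\mathsf{ZFC}+\VL+$``there is no inaccessible cardinal'' that suffices for the argument below. Choose $k\geq 2$ such that $T$ consists of $\Pi_{k+1}$-sentences. By reflection, there is a countable $L_\alpha\models T+\KPI+\Coll{\Pi_k}$. By Lemma \ref{Th:Topless}, it has a countable topless $\Sigma_{k+1}$-elementary end extension $\K$, and $\K\models T$. Call an ordinal of $\K$ old if it belongs to $L_\alpha$.

In $\K$, let $C$ be the closed unbounded class of $\xi$ with $L_\xi\prec_2L$. Its elements are fixed points of the aleph function, and its old elements are cofinal in $\alpha$. Fix a new $\lambda\in C$. Using Lemma \ref{Th:Regressive}, fix an injection $g\in K$ on $C\cap\lambda$ with $g(\xi)<\xi$.

Let $D$ be the set of cardinals below $\lambda$ of the form $\rho^{++}$ with $\rho$ infinite. For $S\subseteq D$ in $\K$, let $\mathbb{P}_S$ be the Easton product of the Cohen forcings $\mathrm{Add}(\mu,1)$ for $\mu\in S$. Let $G$ be $\mathbb{P}_D$-generic over $\K$, and put $\K_S=\K[G\restriction S]$. We use the standard facts about these products \cite[Chapter 15]{jec03}. They are weakly homogeneous, they preserve cardinals and $\mathsf{GCH}$, and for regular $\nu$ every subset of $\nu$ in $\K_S$ lies in $\K_{S\cap\nu^+}$. In particular, for $\xi\in C$, the set $V_\xi=H_\xi$ of $\K_S$ depends only on $S\cap\xi$.

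Call a subset of $\mu$ {\bf fresh} if it is not in $L$ but all of its proper initial segments are. For $\mu\in D$,
\begin{equation}\label{eq:Fresh}
\mu\text{ has a fresh subset in }\K_S\iff\mu\in S.
\end{equation}
Indeed, a Cohen subset of $\mu$ is fresh. If $\mu\notin S$, then every subset of $\mu$ in $\K_S$ is added by $\mathbb{P}_{S\cap\mu}$, which has size less than $\mu$. Such a forcing adds no fresh subset of $\mu$, because a single condition of the generic would decide unboundedly many of its initial segments.

For $\xi\in C\cap\lambda$, let $m(\xi)=\aleph_{\xi+g(\xi)+2}$. This lies strictly between $\xi$ and the next element of $C$. For $\gamma\leq\lambda$, put
\[
S_\gamma=D\setminus\{m(\xi)\mid\xi\in C\cap\gamma\},\qquad N_\gamma=V_\lambda^{\K_{S_\gamma}},\qquad M_\gamma=V_\gamma^{\K_{S_\lambda}}.
\]
These sequences belong to $\K[G]$. The $N_\gamma$ decrease and the $M_\gamma$ increase. For $\gamma\in C\cap\lambda$ we have $S_\gamma\cap\gamma=S_\lambda\cap\gamma$, so $M_\gamma$ is the $H_\gamma$ of $N_\gamma$, and $M_\gamma\prec_1N_\gamma$. Define
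\[
M=\bigcup_{\gamma\text{ old}}M_\gamma,\qquad N=\bigcup_{\gamma\leq\lambda\text{ new}}N_\gamma.
\]
Then $\M$ is countable and well-founded, so we may take it to be transitive, and $\N$ is a topless end extension of $\M$. For old $\gamma\in C$ we have $M_\gamma\subseteq M\subseteq N\subseteq N_\gamma$. Hence $M_\gamma\prec_1\M\prec_1\N$.

\medskip\noindent{\bf Claim.} If $\gamma\in C\cap\lambda$ and $C\cap\gamma$ is bounded in $\gamma$, then $M_\gamma\prec_2N_\gamma$.

\medskip
Suppose that $N_\gamma\models\phi(x)$, where $\phi$ is $\Sigma_2$ and $x\in M_\gamma$. Choose a regular $\nu<\gamma$ above every $m(\xi)$ with $\xi\in C\cap\gamma$, such that $x$ has hereditary size at most $\nu$. Then $x$ has a name $\dot{x}\in L_\gamma$ for the forcing $\mathbb{Q}=\mathbb{P}_{S_\gamma\cap\nu^+}\in L_\gamma$. There is a $\beta\in D$ above $\nu^+$ such that $H_\beta\models\phi(x)$ in $\K_{S_\gamma}$.

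This $H_\beta$ is computed in the extension by $\mathbb{Q}\times\mathbb{R}_\beta$, where $\mathbb{R}_\beta$ is the product over {\it all} double successor cardinals between $\nu$ and $\beta$. By the homogeneity of $\mathbb{R}_\beta$, there is a $q$ in the generic for $\mathbb{Q}$ such that $\langle q,1\rangle$ forces $H_\beta\models\phi(\dot{x})$. The existence of such a $\beta$ can be verified in $L_\eta$ for any large enough limit cardinal $\eta$, so it is a $\Sigma_2$-property of $q,\mathbb{Q},\dot{x},\nu$ in $\K$. Since $L_\gamma\prec_2\K$, there is such a $\beta$ below $\gamma$. For this $\beta$, we have $H_\beta\prec_1M_\gamma$ and $H_\beta\models\phi(x)$. So $M_\gamma\models\phi(x)$, which proves the Claim.

\medskip
We now verify the required properties, using overspill and underspill across the old ordinals in $\K[G]$.

{\it $\M\prec_2\N$.} Suppose that $\N\models\psi(u)$, where $\psi$ is $\Pi_1$ with parameters in $M$. Choose a new $\delta$ with $u\in N_\delta$. Then $N_\gamma\models\psi(u)$ for all new $\gamma\leq\delta$. By underspill, this holds for all sufficiently large old $\gamma$. Choose such a $\gamma$ to which the Claim applies, with the parameters in $M_\gamma$. Then $\exists u\,\psi(u)$ holds in $M_\gamma$, and hence in $\M$.

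{\it $\N\models\Coll{\Delta_0}$.} Suppose that $\N\models(\forall x\in a)\exists y\,\phi$, where $\phi$ is $\Delta_0$. This holds in $N_\gamma$ for all old $\gamma$. By overspill, it holds in some $N_\gamma$ that contains the parameters, with $\gamma$ new. This $N_\gamma$ is the $H_\lambda$ of $\K_{S_\gamma}$, so it contains a collecting set.

{\it $\M\models\mathsf{M}+\mathsf{AC}+\Coll{\Pi_1}$.} The structure $\M$ is a rank-initial segment of $\K_{S_\lambda}$ and $\M\prec_1\K_{S_\lambda}$. So only collection needs checking. Suppose that $\M\models(\forall x\in a)\exists y\,\psi$, where $\psi$ is $\Pi_1$. Then $\K_{S_\lambda}\models(\forall x\in a)(\exists y\in V_\gamma)\psi$ for every new $\gamma$. The least $\gamma$ with this property is old, and $M_\gamma$ is a collecting set.

{\it $\Coll{\Pi_2}$ fails in $\M$.} Let $E(\eta,\xi)$ say that $\eta<\xi=\aleph_\xi$ and that $\aleph_{\xi+\eta+2}$ has no fresh subset. This can be verified in a large enough rank-initial segment, so it is $\Sigma_2$. By (\ref{eq:Fresh}), $\M\models E(\eta,\xi)$ exactly when $\xi$ is an old element of $C$ and $g(\xi)=\eta$. If $\M\models\Coll{\Pi_2}$, then Lemmas \ref{Th:Resolutions} and \ref{Th:Reflection} give an old $\theta$ with $M_\theta\prec_2\M$. By elementarity, $\theta$ is a limit of elements of $C$, so $\theta\in C$. Put $\eta=g(\theta)$, so that $\eta<\theta$. By elementarity again, $E(\eta,\xi)$ holds for some $\xi<\theta$. This contradicts the injectivity of $g$.
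\end{proof}

\section{Questions}

The Main Theorem needs a $\Sigma_n$-resolution when $n=1$, by Theorem \ref{Th:Sharp}(III). For $n\geq 2$, the models to which it does not apply satisfy neither \textsf{Powerset} nor $\VL$, and we have not decided this case.

\begin{question}
Let $n\geq2$. Suppose that a transitive model of $\KPI+\Coll{\Pi_n}$ has a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$. Must it satisfy $\Coll{\Pi_{n+1}}$?
\end{question}

Section \ref{Sec:Countable} determines which countable models of $\VL$ have such an extension, provided that $\Coll{\Pi_{n+1}}$ holds over finite sets.

\begin{question}
Among the countable models of $\mathsf{M}+\Coll{\Pi_n}+\VL$ in which $\Coll{\Pi_{n+1}}$ fails over a finite set, which have a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Coll{\Pi_{n-1}}$?
\end{question}

For $n=1$, Theorem \ref{Th:Positive} leaves only the models that satisfy $\Sigma_2$-induction on $\omega$.

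\end{document}
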